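\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ivol}{Ivol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}

\title{\large S\MakeLowercase{table minimal models via birational boundedness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

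\begin{abstract}
We give a short proof of Birkar's theorems that semi-log canonical stable minimal models with fixed invariants are bounded and have a projective coarse moduli space. A count of sections and Higman's lemma take the place of the boundedness theory of generalised pairs, and the moduli space appears as a closed subscheme of a KSBA moduli space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%

\section{\bf Introduction}

Throughout, the ground field $k$ is algebraically closed of characteristic zero.\\

A \emph{stable pair} is a projective semi-log canonical (slc) pair with ample log canonical divisor. Stable pairs with fixed invariants are bounded \cite{HMX18} and have a projective moduli space \cite{K23}. When the log canonical divisor is only semi-ample, a polarisation has to be chosen. Birkar \cite{B22} found a way of doing this in every Kodaira dimension, extending the Calabi-Yau case \cite{KX20}\cite{B23}, and he proved boundedness and existence of projective moduli for the resulting objects. Our aim is to prove both theorems, in the same generality, by a shorter route with fewer prerequisites.

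\vspace{0.5cm}
{\textbf{\sffamily{Boundedness of stable minimal models.}}}
The objects in question are the following.

\begin{defn}
Let $(X,B)$ be a connected projective slc pair such that $K_X+B$ is semi-ample, with associated contraction $f\colon X\to Z$, and let $A\ge 0$ be a divisor. One calls $(X,B),A$ a \emph{stable minimal model} if $(X,B+tA)$ is a stable pair for some $t>0$. Its \emph{fibre volumes} are the numbers $\vol(A|_F)$, where $F$ is a general fibre of $f$ over an irreducible component of $Z$. It is a \emph{$(d,\Phi,\Gamma,\sigma)$-stable minimal model} if
\begin{itemize}
\item $X$ has dimension $d$,
\item $B$ and $A$ have coefficients in the set $\Phi$,
\item all fibre volumes lie in the set $\Gamma$, and
\item $\vol(K_X+B+tA)$ equals the polynomial $\sigma(t)$ for all small $t\ge 0$.
\end{itemize}
\end{defn}

We call a divisor \emph{free} if it is Cartier and base point free.

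\begin{thm}[cf. {\cite[Theorem 1.12]{B22}}]\label{t-bnd}
Fix $d\in\N$, a DCC set $\Phi\subset\Q^{\ge 0}$, a finite set $\Gamma\subset\Q^{>0}$ and $\sigma\in\Q[t]$. There are $m,r\in\N$ and $\tau\in\Q^{>0}$ such that for every $(d,\Phi,\Gamma,\sigma)$-stable minimal model $(X,B),A$:
\begin{enumerate}
\item $(X,B+tA)$ is a stable pair for all $t\in(0,\tau]$;
\item the pullback of $m(K_X+B)$ to the normalisation of $X$ is free;
\item some very ample divisor $G$ satisfies $G^d\le r$ and $(K_X+B+A)\cdot G^{d-1}\le r$.
\end{enumerate}
\end{thm}

Part (3) is the definition of boundedness used in \cite{B22}.

\vspace{0.5cm}
{\textbf{\sffamily{Moduli of stable minimal models.}}}
For $c\in\Q^{\ge 0}$ write $\Phi_c=c\Z^{\ge 0}$. A \emph{family} of $(d,\Phi_c,\Gamma,\sigma)$-stable minimal models over a reduced $k$-scheme $S$ is a projective morphism $X\to S$ with divisors $B=cD$ and $A=cN$ such that
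\begin{itemize}
\item $D,N\ge 0$ are relative Mumford divisors,
\item $(X,B+tA)\to S$ is locally stable for all small rational $t\ge 0$, and
\item the geometric fibres are $(d,\Phi_c,\Gamma,\sigma)$-stable minimal models.
\end{itemize}

\begin{thm}[cf. {\cite[Theorem 1.14]{B22}}]\label{t-moduli}
Fix $c\in\Q^{\ge 0}$ and $d,\Gamma,\sigma$ as in Theorem \ref{t-bnd}. The functor sending a reduced $k$-scheme to the set of isomorphism classes of such families has a projective coarse moduli space. The subfunctor of families with log canonical (lc) fibres has an open subset of it as coarse moduli space.
\end{thm}

\vspace{0.5cm}
{\textbf{\sffamily{Birationally bounded pairs.}}}
The hard part of Theorem \ref{t-bnd} is (2). We derive it from the following result, which involves no polarisation. Here $\Ivol$ is the Iitaka volume, see \ref{ss-conv}.

\begin{thm}\label{t-bir}
Consider a log birationally bounded set of projective lc pairs $(X,B)$ with $K_X+B$ semi-ample and with coefficients in a DCC set $\Phi\subset\Q^{\ge 0}$. Then
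\begin{enumerate}
\item the numbers $\Ivol(K_X+B)$ satisfy the DCC;
\item for each $v$ there is $m\in\N$ such that $m(K_X+B)$ is free for every member with $\Ivol(K_X+B)=v$.
\end{enumerate}
\end{thm}

The reason is combinatorial. On a bounded model, the log canonical ring of $(X,B)$ is cut out by finitely many monomial inequalities, and these systems of inequalities are well-quasi-ordered. So along a subsequence, and up to deformation, the rings form an increasing chain.

To apply this to the components of a stable minimal model we need an upper bound on $\vol(K_X+B+A)$, where $K_X+B+A$ may be far from nef. Proposition \ref{p-vol} gives one in terms of the two lowest coefficients of the volume polynomial, by restricting sections to the preimage of a curve. A descending induction on the Kodaira dimension of the components then proves Theorem \ref{t-bnd}. For Theorem \ref{t-moduli} we give $A$ a small transcendental coefficient and show that stable minimal models form a closed subset of the corresponding moduli stack of stable pairs.

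\vspace{0.5cm}
{\textbf{\sffamily{Relation to earlier work.}}}
The proof in \cite{B22} studies the generalised pair on the base $Z$. It rests on the DCC for volumes of generalised pairs \cite[Theorem 1.3]{B21b} and on boundedness of bases of fibrations \cite{BH22}, of strongly stable minimal models \cite[Theorem 1.10]{B21b}, and of polarised Calabi-Yau pairs \cite{B23}. None of these four results is used here, and we need neither weighted models nor embedded moduli spaces. The canonical bundle formula enters once, through the effective birationality statement \ref{t-iitaka}. No result of \cite{B22} is assumed.

Hu, Liu and Shen \cite{HLS26} recently removed the condition on fibre volumes, by proving the DCC for all Iitaka volumes and inserting it into \cite[Proposition 5.3]{B22}. Their argument therefore includes the machinery above. We do not reprove their stronger statement. For variants in the klt case see \cite{Jg23}\cite{Z23}, and for birational boundedness of polarised fibrations see \cite{Jo22}.

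Several of our steps are borrowed. From \cite{B22} we take the use of hyperplane sections and the cone theorem (Proposition \ref{p-thr} and Step 5 of \ref{ss-proof}), the bound on Stein degrees and the chain of components (Lemma \ref{l-spring} and Step 3 of \ref{ss-proof}), and the two MMPs in Lemma \ref{l-closed}. Theorem \ref{t-bir}(1) is proved by another method in \cite[Section 12]{B22}, where it is not used for the main results. Passing to toroidal valuations in a log smooth family is the method of \cite{HMX13}\cite{HMX18}. Bounding lc thresholds on a bounded birational model follows \cite{B19}\cite{B23}. Lemma \ref{l-wqo} is a version for DCC sets of Maclagan's theorem on monomial ideals \cite{M01}, cf. \cite{AP04}. The use of generic coefficients to make divisors $\Q$-Cartier goes back to Alexeev and Koll\'ar \cite[Chapter 8]{K23}.

%%%%%%%%%%%%%%%%%%%%%%%%

\section{\bf Preliminaries}

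\subsection{Conventions}\label{ss-conv}
We follow \cite{K13} for pairs and \cite{K23} for families, except that $a(E,X,B)$ denotes the \emph{log} discrepancy. In Sections 2--5 divisors have rational coefficients, and we are given $d\in\N$ and a DCC set $\Phi\subset\Q^{\ge0}$, which we may assume contains $0$ and $1$. A number or set is \emph{fixed} if it depends only on $d,\Phi$ and the other data of the statement at hand. Constants are always chosen to work in all dimensions $\le d$.

Sums and products of DCC sets of positive numbers satisfy the DCC. A given number can be written in only finitely many ways as a sum of elements of such a set, or as a product of two of them.

Let $L$ be a semi-ample divisor on a normal projective variety, $f\colon X\to Z$ its contraction, and $L\sim_\Q f^*H$. The \emph{Iitaka volume} is $\Ivol(L)=H^{\dim Z}$, which is $1$ if $Z$ is a point.

A set of projective pairs $(X,B)$ is \emph{log birationally bounded} if there are birational maps $Y\bir X$ and reduced divisors $\Delta$ on $Y$, containing the exceptional divisors and the transform of $\Supp B$, such that the $(Y,\Delta)$ are log smooth and bounded.

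\subsection{Results from the literature}
We state the main theorems that we use. A few more are stated in \ref{ss-springs} and \ref{ss-ksba}.

\begin{thm}\label{t-hmx}
Consider projective pairs $(W,\Theta)$ of dimension $d$ with coefficients in $\Phi$.
\begin{enumerate}
\item For lc pairs, the numbers $\vol(K_W+\Theta)$ satisfy the DCC.
\item There is a fixed $n$ such that $|\rddown{n(K_W+\Theta)}|$ defines a birational map whenever $(W,\Theta)$ is lc and $K_W+\Theta$ is big. Let $Y_0$ be the normalisation of the image. If the volumes are bounded from above, then $Y_0$, its hyperplane class, the transform of $\Supp\Theta$ and the exceptional divisors of $Y_0\bir W$ vary in a bounded family.
\item The stable pairs of a given volume are bounded, and their coefficients lie in a finite set.
\end{enumerate}
\end{thm}

For (1) and (2) see \cite[Theorem 1.3]{HMX14} and \cite[Lemmas 2.4.2 and 3.2]{HMX13}, cf. the proof of \cite[Proposition 4.4]{B19}. Part (3) is \cite[Theorem 1.1]{HMX18}.

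\begin{thm}[{\cite[Theorem 1.2 and Corollary 1.4]{HMX18}}]\label{t-def}
Let $(W,\Theta)$ be an lc pair which is projective and log smooth over a smooth affine variety $T$. Suppose that one closed fibre has a good minimal model. Then $(W,\Theta)$ has a good minimal model over $T$, and
$$
H^0(W,n(K_W+\Theta))\to H^0(W_t,n(K_{W_t}+\Theta_t))
$$
is surjective for every closed point $t$ and every $n\in\N$ with $n\Theta$ integral.
\end{thm}

\begin{thm}\label{t-iitaka}
For each $u\in\Q^{>0}$ there is a fixed $n$ with the following property. Suppose that
\begin{itemize}
\item $(X,B)$ is a projective lc pair of dimension $d$ with coefficients in $\Phi$,
\item $K_X+B$ is semi-ample with contraction $f\colon X\to Z$,
\item $N\ge0$ is an integral divisor which, over the generic point of $Z$, is ample and contains no lc centre, and
\item $N$ has volume $u$ on the general fibres of $f$.
\end{itemize}
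Then $K_X+B\sim_\Q f^*H$ for some $H$ such that $|\rddown{nH}|$ defines a birational map.
\end{thm}

This is \cite[Theorem 1.3]{BZ16}, applied on a resolution of $Z$ to the canonical bundle formula. Its hypotheses hold because the discriminant has coefficients in a fixed DCC set \cite[Theorem 1.1]{HMX14} and a fixed multiple of the moduli part is b-Cartier \cite[Lemma 7.4]{B21b}.

\begin{thm}[{\cite[Theorem 1.1]{F11}, \cite[Theorem 1.11]{F18}}]\label{t-fujino}
Let $(X,\Delta)$ be a normal projective pair with $\Delta\ge 0$, not necessarily lc.
\begin{enumerate}
\item If $K_X+\Delta$ is nef on the non-lc locus, then $\overline{NE}(X)$ is spanned by its $(K_X+\Delta)$-non-negative part and by curves $R$ with $0<-(K_X+\Delta)\cdot R\le 2\dim X$.
\item Let $X\to C$ be a contraction onto a smooth curve. If $(X,\Delta)$ is lc over the generic point of $C$ and $K_X+\Delta$ is ample over $C$, then $K_{X/C}+\Delta$ is nef.
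\end{enumerate}
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%

\section{\bf Birationally bounded pairs}

In this section we prove Theorem \ref{t-bir}. The combinatorial input comes first.

\begin{lem}\label{l-wqo}
Let $J\subset\R^{>0}$ be a DCC set, and order $J^r$ coordinatewise. Every sequence of finite sets $\Sigma_i\subset J^r$ has a subsequence such that, for $i<j$, each element of $\Sigma_j$ is $\ge$ some element of $\Sigma_i$.
\end{lem}
\begin{proof}
The set $Q=(J\cup\{\infty\})^r$ is well-quasi-ordered, that is, every sequence has a non-decreasing subsequence. By Higman's lemma \cite{Hi52}, so is the set of finite subsets of $Q$, where $P\le P'$ means that each element of $P$ is $\le$ some element of $P'$.

The points of $J^r$ which are not $\ge$ any element of $\Sigma_i$ form the set
$$
D_i=\bigcap_{w\in\Sigma_i}\ \bigcup_{l=1}^r\{x\in J^r\mid x_l<w_l\}.
$$
Distributing, we write $D_i$ as the union of the boxes $\{x\mid x_l<y_l\mbox{ for all }l\}$ with $y$ in a finite set $P_i\subset Q$. Choose a subsequence along which the $P_i$ are non-decreasing. For $i<j$ we get $D_i\subseteq D_j$. Since $\Sigma_j$ misses $D_j$, it misses $D_i$.
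\end{proof}

\subsection{Chains of log canonical rings}
We view the log canonical ring
$$
R(X,B)=\bigoplus_{n\ge0}H^0(X,\rddown{n(K_X+B)})
$$
as a ring of rational pluricanonical forms. For an $n$-canonical form $\omega\ne0$ and a prime divisor $E$ over $X$, put $\ell_E(\omega)=1+\frac1n\ord_E\omega$. Then $\omega\in R(X,B)$ if and only if
$$
\ell_E(\omega)\ge a(E,X,B)
$$
for all $E$ on $X$, and in that case the inequality holds for all $E$ over $X$.

\begin{proof}[Proof of Theorem \ref{t-bir}]
\emph{Step 1.}
Take any sequence $(X_i,B_i)$ of members, and put $L_i=K_{X_i}+B_i$ and $v_i=\Ivol(L_i)$. It suffices to find a subsequence along which $v_i$ is non-decreasing and along which, if $v_i$ is constant, one $m$ makes every $mL_i$ free.

We may assume that the $L_i$ have the same Iitaka dimension $e$, and that the bounded models are fibres $(Y_{t_i},\Delta_{t_i})$ of one projective log smooth family $(Y,\Delta)\to T$ over a smooth affine variety. After a finite \'etale base change, the strata of $\Delta$ have irreducible fibres. A stratum $V$ of codimension $r$ and a weight vector $w\in(\Q^{>0})^r$ then define a monomial valuation $\val_{V,w}$ on every fibre $Y_t$. Its value on a section of a line bundle is homogeneous and non-decreasing in $w$. The lc places of $(Y_t,\Delta_t)$ are the $\val_{V,w}$ with $w\in\N^r$ primitive.\\

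\emph{Step 2.}
We describe the ring of $(X_i,B_i)$. This pair is lc, and $\Delta_{t_i}$ contains the exceptional divisors and the transform of $B_i$, so
$$
R(X_i,B_i)\subseteq R(Y_{t_i},\Delta_{t_i}).
$$
Let $\omega$ be a form of degree $n$ in the larger ring, and let $E$ be a prime divisor on $X_i$ with coefficient $b$ in $B_i$. The log discrepancies of $(Y_{t_i},\Delta_{t_i})$ are non-negative integers. So the condition $\ell_E(\omega)\ge 1-b$ is automatic unless $b<1$ and $E$ is an lc place of $(Y_{t_i},\Delta_{t_i})$. Only finitely many such places lie on $X_i$, since each is a component of $\Delta_{t_i}$ or is contracted by $X_i\bir Y_{t_i}$. If $E$ corresponds to $(V,w)$, the condition reads
\begin{equation}
\val_{V,w/(1-b)}(\omega)\ge n, \tag{$*$}
\end{equation}
where $\omega$ is regarded as a section of $n(K_{Y_{t_i}}+\Delta_{t_i})$.

The conditions $(*)$ coming from $(X_i,B_i)$ make sense on every closed fibre. Let $R_i(t)\subseteq R(Y_t,\Delta_t)$ be the subring they define, so that $R_i(t_i)=R(X_i,B_i)$. The vectors $w/(1-b)$ have coordinates in the DCC set
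$$
J=\{l/(1-b)\mid l\in\N,\ b\in\Phi,\ b<1\}.
$$
Apply Lemma \ref{l-wqo} for each stratum in turn. Along the resulting subsequence, the conditions for $i$ imply those for $j>i$. Thus
$$
R_1(t)\subseteq R_2(t)\subseteq R_3(t)\subseteq\cdots\quad\mbox{for every }t.
$$

\emph{Step 3.}
Fix $i$. We claim that for sufficiently divisible $n$, the dimension of $R_i(t)_n$ is independent of $t$, and $R_i(t)_n$ generates $\bigoplus_l R_i(t)_{ln}$ for every $t$.

By blowing up strata of $(Y,\Delta)$ repeatedly, extract the lc places that are divisors on $X_i$. On the resulting variety $W$, give these divisors their coefficients in $B_i$, and give the other components of the preimage of $\Delta$ coefficient $1$. We obtain $(W,\Theta)$, log smooth over $T$, with $R(W_t,\Theta_t)=R_i(t)$. The claim follows from Theorem \ref{t-def} once we know that $(W_{t_i},\Theta_{t_i})$ has a good minimal model.

As $L_i$ is semi-ample, for every $E$ we have
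$$
a(E,X_i,B_i)=\min_{\omega\in R_i(t_i)}\ell_E(\omega)\ge a(E,W_{t_i},\Theta_{t_i}).
$$
Take a common log resolution $U$ of the two pairs, and let $\Theta_U$ be the positive part of the crepant pullback of $\Theta_{t_i}$. By the inequality, $K_U+\Theta_U-L_i|_U\ge0$. This divisor is exceptional over $X_i$. Indeed, a prime divisor on $X_i$ either is one of the extracted places, and has the same coefficient in $\Theta_U$ and $B_i$, or has coefficient $0$ in $\Theta_U$. So $X_i$ is a semi-ample model of $(U,\Theta_U)$. Hence $(U,\Theta_U)$ has a good minimal model \cite[Lemma 2.9.1]{HMX18}, and therefore so does $(W_{t_i},\Theta_{t_i})$ \cite[Lemma 2.10]{HX13}.\\

\emph{Step 4.}
For $i<j$ and sufficiently divisible $n$,
$$
h^0(nL_i)=\dim R_i(t_j)_n\le\dim R_j(t_j)_n=h^0(nL_j).
$$
So $v_i\le v_j$, which proves (1).

Now suppose that $v_i=v$ for all $i$, and let $m$ be a degree given by Step 3 for $i=1$. We show that on each $X_j$ the effective divisors
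$$
\Div(\omega)+mB_j,\qquad 0\ne\omega\in R_1(t_j)_m,
$$
have no common point. This implies that $mL_j$ is Cartier and base point free.

Suppose that $x$ is a common point. Let $f\colon X_j\to Z$ be the contraction of $L_j$ and let $z=f(x)$. Choose a sufficiently divisible multiple $n$ of $m$ with $nL_j\sim f^*G$ and $G$ very ample. By Step 3, for all $l$,
$$
R_1(t_j)_{ln}\subseteq H^0(Z,\mathcal O_Z(lG)\otimes\mathfrak m_z^l).
$$
As $G$ is very ample, the right side has codimension $\dim_k\mathcal O_{Z,z}/\mathfrak m_z^l\ge l^e/e!$ in $H^0(lnL_j)$. But $\dim R_1(t_j)_{ln}=h^0(lnL_1)$ and $h^0(lnL_j)$ are both $v(ln)^e/e!+o(l^e)$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%

\section{\bf Lc stable minimal models}

In this section we bound volumes and thresholds on a single normal component.

\subsection{Notation}\label{ss-notation}
A \emph{model} will mean an lc stable minimal model $(X,B),A$ of dimension $d$ with coefficients in $\Phi$. We write $L=K_X+B\sim_\Q f^*H$, where $f\colon X\to Z$ is the contraction, and $F$ for a general fibre. Put
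$$
e=\dim Z,\qquad u=\vol(A|_F),\qquad v=H^e,
$$
$$
\alpha=L^e\cdot A^{d-e}=uv,\qquad \beta=L^{e-1}\cdot A^{d-e+1},
$$
with $\beta=0$ if $e=0$. Restricting $B$ and $A$ to $F$, or to a component of a general member of a free system $|mL|$, gives a model of lower dimension.

\begin{lem}\label{l-vol}
Fix $C>0$ and consider the models with $\vol(L+A)\le C$.
\begin{enumerate}
\item The pairs $(X,B)$ are log birationally bounded.
\item If $mL$ is Cartier and $L+\tau A$ is nef, for fixed $m\in\N$ and $\tau\in(0,1]$, then $(X,B+\lambda A)$ is lc for a fixed rational $\lambda\in(0,\tau]$.
\item If $e=0$, then $(X,B+\lambda A)$ is lc for a fixed rational $\lambda\in(0,1]$, and $u$ lies in a fixed DCC set.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take a log resolution $W$ of $(X,B+A)$. Let $\Theta$ be obtained from the transform of $B$ by giving coefficient $1$ to the exceptional divisors and to the components of $A$. For small $t>0$, $K_W+\Theta$ is at least the pullback of the ample divisor $L+tA$, so it is big. If $\delta$ is the least positive element of $\Phi$, the pushdown of $K_W+\Theta$ is at most $L+A/\delta$. Thus sections of $n(K_W+\Theta)$ are sections of $n(L+A/\delta)$, and $\vol(K_W+\Theta)\le C/\delta^d$.

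Apply Theorem \ref{t-hmx}(2) and resolve the varieties $Y_0$ in families. We get a bounded log smooth $(Y,\Delta)$ and a birational map $Y\bir X$ such that $\Delta$ contains the exceptional divisors and the transform of $\Supp(B+A)$. We also get a very ample divisor $G$ on $Y$ such that a fixed multiple of the hyperplane class of $Y_0$, minus $G$, is effective. So there is a fixed $r$ such that $rp^*(L+A)-q^*G$ is pseudo-effective, where $p\colon U\to X$ and $q\colon U\to Y$ is a common resolution.

(2) Put $M=p^*(L+\tau A)$, $A_Y=q_*p^*A$ and $K_Y+B_Y=q_*p^*L$. The divisors $p^*L$, $M$ and $q^*G$ are nef, and $\frac r\tau M-q^*G$ is pseudo-effective. Hence
$$
\tau A_Y\cdot G^{d-1}\le M\cdot(q^*G)^{d-1}\le(r/\tau)^{d-1}M^d\le(r/\tau)^{d-1}C.
$$
So the coefficients of $A_Y$ are bounded. Both $A_Y$ and $B_Y$ are supported on $\Delta$. As $A$ contains no lc centre and $mL$ is Cartier, every component of $A_Y$ has coefficient $\le1-\frac1m$ in $B_Y$. Thus $B_Y+\lambda A_Y\le\Delta$ for a fixed $\lambda\in(0,\tau]$. Since $L+\lambda A$ is nef, the negativity lemma gives $p^*(L+\lambda A)\le q^*(K_Y+\Delta)$. So $(X,B+\lambda A)$ is lc.

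(3) Here $v=1$, so $mL$ is Cartier for a fixed $m$, by (1) and Theorem \ref{t-bir}(2). As $L+A$ is ample, (2) gives $\lambda$. Finally apply Theorem \ref{t-hmx}(1) to $\lambda^du=\vol(K_X+B+\lambda A)$.
\end{proof}

\subsection{An upper bound on the volume}
Let $r\in\N$. We call a model \emph{$r$-tame} if
\begin{itemize}
\item $u\le r$, and
\item on some resolution $\mu\colon Z'\to Z$ there is a nef and big Cartier divisor $P$ such that $r\mu^*H-P$ is pseudo-effective.
\end{itemize}
The second condition implies $v\ge r^{-e}$.

\begin{prop}\label{p-vol}
For each $r$ there is a fixed $C$ such that every $r$-tame model satisfies
$$
\alpha\ge 1/C,\qquad \beta\ge-C\alpha,\qquad \vol(L+A)\le d!\,(\beta/\alpha+C)^e\alpha.
$$
\end{prop}
\begin{proof}
\emph{Step 1.}
By Lemma \ref{l-vol}(3) applied to $F$, the number $u$ is bounded away from zero, and $(X,B+\lambda A)$ is lc over the generic point of $Z$ for a fixed $\lambda\in(0,1]$. This gives the first inequality. The other two are trivial if $e=0$, so let $e\ge1$.

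The polynomial $\chi(K_{Z'}+iP)$ has degree $e$, so it is non-zero for some $1\le i\le e+1$. By Kawamata-Viehweg vanishing, $K_{Z'}+(e+1)P$ is then pseudo-effective. Intersecting with $(\mu^*H)^{e-1}$ gives
$$
\rho:=-K_Z\cdot H^{e-1}/v\le(e+1)r.
$$

\emph{Step 2.}
Choose $n$ such that $nL$ is the pullback of a very ample divisor; we need no bound on $n$. Cut successively by general members of $|nL|$ to get
$$
X=X_e\supset\dots\supset X_1\supset X_0.
$$
Then $X_1$ is a normal variety lying over a smooth curve $Z_1$ in the smooth locus of $Z$, and $X_0$ is a union of $n^ev$ general fibres. By adjunction,
$$
K_{X_1/Z_1}+(B+\lambda A)|_{X_1}\equiv((1+\rho)L+\lambda A)|_{X_1},
$$
and this is nef by Theorem \ref{t-fujino}(2). So with $\gamma=(1+(e+1)r)/\lambda\ge1$, the divisor $M=A+\gamma L$ is nef on $X_1$.

Put $\theta=\beta/\alpha+(d-e+1)\gamma$. For every number $x$,
$$
(M-xL)\cdot M^{d-e}\cdot X_1=n^{e-1}\alpha(\theta-x).
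$$
Taking $x=0$ gives $\theta\ge0$, which is the second inequality. We also see that $(M-xL)|_{X_1}$ is not pseudo-effective for $x>\theta$.\\

\emph{Step 3.}
Let $l$ be sufficiently divisible. Filtering sections by their orders of vanishing along $X_{e-1},\dots,X_1$ gives
$$
h^0(X,lM)\le\sum_{j_1,\dots,j_{e-1}\ge0}h^0\big(X_1,\,lM-(j_1+\dots+j_{e-1})nL\big).
$$
Each term is at most $h^0(X_1,lM)$, and by Step 2 it vanishes if some $j_i>l\theta/n$. Filtering once more along $X_0$, on which $nL$ is trivial, we obtain
$$
h^0(X,lM)\le(l\theta/n+1)^{e-1}h^0(X_1,lM)\le(l\theta/n+1)^eh^0(X_0,lM).
$$
The volume of $M|_{X_0}$ is $n^evu=n^e\alpha$. Letting $l\to\infty$, we find that $\vol(L+A)\le\vol(M)\le d!\,\theta^e\alpha$.
\end{proof}

\subsection{Thresholds}
Once a fixed multiple of $L$ is free, the same two numbers control the thresholds of $A$.

\begin{prop}\label{p-thr}
Fix $m\in\N$ and $C>0$. There is a fixed rational $\tau>0$ such that $(X,B+\tau A)$ is a stable pair for every model with $mL$ free and $\alpha,\beta\le C$.
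\end{prop}
\begin{proof}
Since $mL$ is the pullback of an ample Cartier divisor on $Z$, we have $v\ge m^{-e}$ and $u\le Cm^e$. So the models are $r$-tame for a fixed $r$, and $\vol(L+A)$ is bounded by Proposition \ref{p-vol}. It is enough to find a fixed $\tau'\in(0,1]$ with $L+\tau'A$ nef. Indeed, then $L+tA$ is ample for all $t\in(0,\tau')$, being ample for small $t>0$, and Lemma \ref{l-vol}(2) bounds the lc threshold from below.

We argue by induction on $e$, the case $e=0$ being clear. Let $S\in|mL|$ be general. Then $K_S+B|_S=(L+S)|_S$, and $m$ times this divisor is free. If $e\ge2$, the invariants $\alpha,\beta$ of $S$ are $m(m+1)^{e-1}\alpha$ and $m(m+1)^{e-2}\beta$. If $e=1$, they are $u$ and $0$ on each component. By induction, $(S,(B+\lambda A)|_S)$ is lc for a fixed $\lambda\in(0,1]$.

By Bertini's theorem on a log resolution, the non-lc locus of $(X,B+\lambda A)$ is then disjoint from $S$. So it lies in finitely many fibres of $f$, where $L+\lambda A$ is ample, and Theorem \ref{t-fujino}(1) applies. An $(L+\lambda A)$-negative curve $R$ is not contracted by $f$, so $mL\cdot R\ge1$. Therefore $L+\lambda A+2dmL$ is nef, and we can take $\tau'=\lambda/(1+2dm)$.
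\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%

\section{\bf Slc stable minimal models}

In this section we prove Theorem \ref{t-bnd}. The set $\Gamma$ says nothing about a component of $X$ whose image is not a component of $Z$. We control such components through their neighbours.

\subsection{Springs}\label{ss-springs}
Let $(X,B)$ be a projective lc pair with $K_X+B$ semi-ample and contraction $X\to Z$. On a dlt model, choose $W$ minimal among the lc centres dominating $Z$, or take the whole variety if there are none. Let $W\to T\to Z$ be the Stein factorisation. By Koll\'ar \cite[Theorems 4.40 and 4.45]{K13}, the finite cover $T\to Z$ depends only on the crepant birational class of $(X,B)$. It is called the \emph{spring}.

Suppose that $S$ is the normalisation of a component of $\rddown B$ dominating $Z$, and $K_S+B_S=(K_X+B)|_S$. Then $(S,B_S)$ has the same spring $T$, because $W$ can be chosen inside the transform of $S$.

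We will use two more facts.
\begin{itemize}
\item For $\epsilon>0$, the $\epsilon$-lc Fano varieties of dimension $\le d$ are bounded \cite[Theorem 1.1]{B21a}.
\item There is a fixed $\epsilon\in(0,1]$ such that no log discrepancy of $(F,B_F)$ lies in $(0,\epsilon)$ whenever $(F,B_F)$ is projective lc of dimension $\le d$ with coefficients in $\Phi$, $F$ is klt, and $K_F+B_F\sim_\Q0$ \cite[Lemma 2.48]{B19}.
\end{itemize}

The next lemma is a special case of \cite[Theorem 1.15]{B22}. The proof is Birkar's, shortened by the DCC assumption.

\begin{lem}\label{l-spring}
If $\dim X\le d$ and $B$ has coefficients in $\Phi$, then $\deg(T/Z)$ is bounded.
\end{lem}
\begin{proof}
We may assume that $(X,B)$ is $\Q$-factorial dlt and that $\rddown B$ dominates $Z$, as otherwise $T=Z$. We are free to replace $(X,B)$ by crepant birational models over $Z$. By \cite{BCHM10}, an MMP on $K_X+B-\rddown B$ over $Z$ ends with a Mori fibre space over some $Y$, and there $\rddown B$ is ample over $Y$. Taking a $\Q$-factorial dlt model again, we may assume that $X\to Y$ is a morphism and $\rddown B$ is big over $Y$.

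Over the generic point of $Y$ the variety $X$ is $\epsilon$-lc. Indeed, by the second fact above, a horizontal divisor $E$ with $a(E,X,0)<\epsilon$ would be an lc place of the dlt pair $(X,B)$. Then $X$ would be smooth at the generic point of its centre, giving $a(E,X,0)\ge1$.

Now run an MMP on $K_X\sim_\Q-B$ over $Y$. It ends with a Mori fibre space $X'\to Y'$ whose general fibre $G$ is an $\epsilon$-lc Fano variety, hence bounded. As $\rddown{B'}$ is big over $Y$, it has a component $S$ dominating $Y'$. Since $S|_G\le B'|_G\equiv-K_G$, the number of components of $S|_G$ is bounded. This number is the degree of the algebraic closure of $k(Y')$ in $k(S)$. As $k(Z)$ is algebraically closed in $k(Y')$, the algebraic closure of $k(Z)$ in $k(S)$ has bounded degree too.

Normalise $S$. We have shown that the base $Z_S$ of the contraction of $K_S+B_S$ has bounded degree over $Z$. The coefficients of $B_S$ lie in a fixed DCC set, so $\deg(T/Z_S)$ is bounded by induction on dimension.
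\end{proof}

\subsection{Proof of boundedness}\label{ss-proof}
We now put the components together.

\begin{proof}[Proof of Theorem \ref{t-bnd}]
\emph{Step 1.}
Let $(X_j,B_j),A_j$ be the components of the normalisation, where $B_j$ includes the conductor. They are models, and we use the notation of \ref{ss-notation} with a subscript $j$. The morphism $Z_j\to Z$ is finite; let $V_j$ be its image. Since $\sigma(t)=\sum_j(L_j+tA_j)^d$, the numbers
$$
s_i=\sum_jL_j^i\cdot A_j^{d-i}
$$
are fixed. The $j$-th term of $s_i$ is $0$ if $i>e_j$, is $\alpha_j>0$ if $i=e_j$, and is $\beta_j$ if $i=e_j-1$.

We prove the following statement $\mathcal C_q$ by descending induction on $q$: there are fixed $m,\tau,C$ such that at most $C$ components have $e_j\ge q$, and for each of them
\begin{itemize}
\item $mL_j$ is free,
\item $(X_j,B_j+\tau A_j)$ is a stable pair, with $\tau\in(0,1]$ rational, and
\item $\vol(L_j+A_j)\le C$.
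\end{itemize}
The statement $\mathcal C_{d+1}$ is empty. Assume $\mathcal C_{q+1}$, where $q\ge0$.

If $e_j>q$, the mixed intersection numbers of the nef divisors $L_j$ and $L_j+\tau A_j$ lie in $[0,C]$. So all the $L_j^i\cdot A_j^{d-i}$ are bounded in absolute value. From $s_q$ and $s_{q-1}$ we deduce that
\begin{equation}
\sum_{e_j=q}\alpha_j\quad\mbox{and}\quad\sum_{e_j=q}\beta_j\quad\mbox{are bounded from above} \tag{$**$}
\end{equation}
(the second sum is zero if $q=0$).

In Steps 2 and 3 we show that the components with $e_j=q$ are $r$-tame for a fixed $r$. If $q=0$ this is clear from $u_j=\alpha_j$, so in these two steps $q\ge1$.\\

\emph{Step 2.}
Suppose that $V_j$ is a component of $Z$. The fibre volume over $V_j$ lies in $\Gamma$, and it equals
$$
\sum_{V_i=V_j}\deg(Z_i/V_j)\,u_i.
$$
So these $u_i$ are bounded. By Lemma \ref{l-vol}(3) they lie in a fixed DCC set, hence in a fixed finite set. The same lemma gives a fixed $\lambda$ such that $(F_j,(B_j+\lambda A_j)|_{F_j})$ is a stable pair, and its volume $\lambda^{d-q}u_j$ lies in a fixed finite set. By Theorem \ref{t-hmx}(3), so do its coefficients, and therefore so do those of $A_j|_{F_j}$. Thus a fixed multiple of the horizontal part of $A_j$ is integral, and Theorem \ref{t-iitaka} applies. Taking for $P$ the movable part of $|\rddown{nH_j}|$ on a resolution, we see that the component is $r$-tame for a fixed $r$.\\

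\emph{Step 3.}
Suppose that $V_j$ is not a component of $Z$, and let $z$ be its generic point. The scheme $X\times_Z\Spec\mathcal O_{Z,z}$ is connected and $S_2$, so it is connected in codimension one \cite{Ha62}. Its components correspond to the $i$ with $V_i\supseteq V_j$, and for some $i$ the inclusion is strict. Take a shortest chain of components from $j$ to such an $i$ in which consecutive members meet in codimension one. All members but the last have image $V_j$. Hence so do the prime divisors along which consecutive members meet. The last member has $e_i>q$.

Since $X$ is nodal in codimension one, the normalisation $S$ of each of these divisors is the normalisation of a conductor component on either side. Adjunction from the two sides gives the same pair $(S,B_S)$ \cite[Proposition 5.12]{K13}. By \ref{ss-springs}, the spring $\pi\colon T\to Z_j$ of $(X_j,B_j)$ is therefore, as a cover of $V_j$, the spring of the last $(S,B_S)$.

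This last $S$ maps to $X_i$, so $m(K_S+B_S)$ is free by $\mathcal C_{q+1}$. It follows that $m\pi^*H_j\sim_\Q D$ for a Cartier divisor $D$ on $T$. Its norm
$$
\pi_*D\sim_\Q m\deg(\pi)H_j
$$
is an ample Cartier divisor on $Z_j$, and $\deg\pi$ is bounded by Lemma \ref{l-spring}. In particular $v_j$ is bounded away from zero, so $u_j=\alpha_j/v_j$ is bounded by $(**)$. Again the component is $r$-tame for a fixed $r$.\\

\emph{Step 4.}
Apply Proposition \ref{p-vol} to the components with $e_j=q$. By $(**)$ and the first inequality, their number is bounded. By the second, each $\beta_j$ is bounded from below, hence by $(**)$ also from above. By the third, $\vol(L_j+A_j)$ is bounded. So these $(X_j,B_j)$ are log birationally bounded, by Lemma \ref{l-vol}(1). Consequently $v_j$ lies in a fixed DCC set, by Theorem \ref{t-bir}(1). So does $u_j$, by Lemma \ref{l-vol}(3).\\

\emph{Step 5.}
The sum
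$$
\sum_j(mL_j)^q\cdot\big((1+qm)L_j+\tau A_j\big)^{d-q}
$$
is fixed, being a fixed linear combination of the $s_i$. Its terms are as follows.
\begin{itemize}
\item If $e_j<q$, the term is $0$.
\item If $e_j=q$, it is $m^q\tau^{d-q}u_jv_j$.
\item If $e_j>q$, it is the volume of the stable pair obtained by restricting $B_j+\tau A_j$ to the intersection of $q$ general members of $|mL_j|$.
\end{itemize}
By Step 4 and Theorem \ref{t-hmx}(1), the terms lie in a fixed DCC set, hence in a fixed finite set. So for $e_j=q$ there are finitely many possibilities for $u_jv_j$, and therefore for $v_j$. By Theorem \ref{t-bir}(2), a fixed multiple of $L_j$ is free. Proposition \ref{p-thr} now gives $\mathcal C_q$, after we replace $m$ by a multiple and decrease $\tau$.\\

\emph{Step 6.}
The statement $\mathcal C_0$ gives (2) and shows that $(X,B+\tau A)$ is a stable pair. As $K_X+B$ is nef, (1) follows. This pair has volume $\sigma(\tau)$ and coefficients in the DCC set $\Phi+\tau\Phi$. By Theorem \ref{t-hmx}(3), there is a very ample $G$ with $G^d$ and $(K_X+B+\tau A)\cdot G^{d-1}$ bounded. Since $K_X+B$ is nef and $\tau\le1$, this gives (3).
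\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%

\section{\bf Coarse moduli spaces}

In this section we prove Theorem \ref{t-moduli}.

\subsection{Stable families}\label{ss-ksba}
A \emph{stable family} is a projective locally stable family $(X,\Delta)\to S$ such that the $\R$-Cartier divisor $K_{X/S}+\Delta$ is ample over $S$. We use the following results.
\begin{enumerate}
\item Fix real numbers $a_1,a_2\in(0,1]$ and $w$. Consider the stable families $(X,a_1D+a_2N)\to S$ over reduced $k$-schemes, marked by relative Mumford divisors $D,N\ge0$, whose geometric fibres are connected of dimension $d$ and volume $w$. They are the $S$-points of a proper Deligne-Mumford stack with projective coarse space \cite[Theorem 8.2]{K23}.

\item The total space of a locally stable family over a smooth base is slc. Over a smooth curve, local stability means that $(X,\Delta+X_s)$ is slc for every closed point $s$, and a stable family is determined by its restriction to a dense open set \cite[Chapters 2 and 4]{K23}.

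\item Let $(Y,\Delta)$ be a $\Q$-factorial dlt pair with rational coefficients, projective over a normal variety. Suppose that it has a good minimal model over an open set which meets the image of every lc centre. Then it has one over the whole base, reached by an MMP with scaling \cite[Theorem 1.1 and Corollary 2.9]{HX13}.

\item For an slc pair with rational coefficients, projective over a variety, the log canonical divisor is relatively semi-ample if its pullback to the normalisation is \cite{HX16}.
\end{enumerate}

\subsection{A transcendental coefficient}\label{ss-eta}
Take $m,\tau$ from Theorem \ref{t-bnd} for $d,\Phi_c,\Gamma,\sigma$ over $\mathbb C$. By the Lefschetz principle, they work over every field of characteristic zero. Choose a transcendental number $\eta\in(0,\tau)$ with $\eta c\le1$. Let $\mathcal K$ be the stack in \ref{ss-ksba}(1) with coefficients $(c,\eta c)$ and volume $\sigma(\eta)$. (If $c>1$, then $D$ must vanish and we omit it. If $c=0$, we omit both divisors.)

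For a family in $\mathcal K$ over a reduced base, put $B=cD$, $A=cN$ and $L=K_{X/S}+B$. As $\eta$ is irrational and $L+\eta A$ is $\R$-Cartier, both $L$ and $A$ are $\Q$-Cartier. On each fibre, $(L+tA)^d-\sigma(t)$ is a rational polynomial vanishing at $\eta$, so it is zero.

Call a point of $\mathcal K$ \emph{good} if, on the corresponding fibre, $L$ is semi-ample and the fibre volumes lie in $\Gamma$. By the previous paragraph, a family in $\mathcal K$ with good fibres is a family of $(d,\Phi_c,\Gamma,\sigma)$-stable minimal models. Conversely, every such family gives a family in $\mathcal K$ with good fibres, by Theorem \ref{t-bnd}(1). So our task is to show that the good points form a closed set.

\begin{lem}\label{l-closed}
Let $(X,B+\eta A)\to S$ be a family in $\mathcal K$ over a variety $S$ in which the good points are dense.
\begin{enumerate}
\item There is a dense open set $S^\circ$ of good points over which $L$ is semi-ample.
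\item If $S$ is a smooth curve, then all its points are good.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Replacing $m$ by a multiple, assume that $mL$ is Cartier. Let $X^\nu$ be the normalisation. Shrink $S$ so that it is smooth, the fibres of $X^\nu$ are the normalisations of those of $X$, and the direct image of $\mathcal O_{X^\nu}(mL)$ commutes with base change. On a good fibre of $X^\nu$ the divisor $mL$ is free, by Theorem \ref{t-bnd}(2). So after shrinking it is free over $S$, and $L$ is semi-ample over $S$ by \ref{ss-ksba}(4).

Let $X\to Z$ be the associated contraction, and let $U\subseteq Z$ be a dense open set over which it is flat. The function $z\mapsto\vol(A|_{X_z})$ is locally constant on $U$. Shrink $S$ so that for all $s$, the morphism $X_s\to Z_s$ is a contraction, $U_s$ is dense in $Z_s$, and every component of $U$ meets $Z_s$. Then all the $X_s$ have the same set of fibre volumes, so they are all good.\\

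(2) We first extend the family over $S^\circ$ so that $L$ stays semi-ample. Let $(Y,B_Y)$ be a $\Q$-factorial dlt model of a component of the normalisation of $(X,B)$, and let $A_Y$ be the pullback of $A$. The pair $(Y,B_Y+\eta A_Y+Y_s)$ is lc for every closed point $s$, so all lc centres dominate $S$. By \ref{ss-ksba}(3), an MMP on $K_Y+B_Y$ over $S$ ends with a good minimal model $Y_1$, with contraction $Y_1\to Z_1$. It changes nothing over $S^\circ$. For small rational $t>0$ it is also a sequence of steps of an MMP for the dlt pair $(Y,B_Y+tA_Y)$. By \ref{ss-ksba}(3) again, $(Y_1,B_{Y_1}+tA_{Y_1})$ has an lc model $Y_2$ over $Z_1$.

On $Y_2$ the divisor $K_{Y_2}+B_{Y_2}$ is the pullback of a divisor on $Z_1$ which is ample over $S$, the divisor $A_{Y_2}$ is ample over $Z_1$, and $(Y_2,B_{Y_2}+tA_{Y_2}+Y_{2,s})$ is lc for all closed $s$. So $(Y_2,B_{Y_2}+\eta'A_{Y_2})\to S$ is a stable family for all small $\eta'>0$. Over $S^\circ$ it is the given component of $X^\nu$. Fix an irrational $\eta'<\eta$ which is small enough for all components.

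By properness in \ref{ss-ksba}(1), after a finite base change the restriction of $(X,B+\eta'A)$ to $S^\circ$ extends to a stable family $(X',B'+\eta'A')\to S$. As $\eta'$ is irrational, $L'=K_{X'/S}+B'$ and $A'$ are $\Q$-Cartier. By uniqueness in \ref{ss-ksba}(2), the normalisation of $X'$ is the union of the base changes of the $Y_2$. So $L'$ is semi-ample over $S$, by \ref{ss-ksba}(4). Thus every fibre $X'_s$ is a stable minimal model with coefficients in $\Phi_c$, and by flatness its volume polynomial is $\sigma$.

Next we check the fibre volumes. Let $g\colon X'\to Z'$ be the contraction of $L'$ over $S$, and let $x$ be a local parameter at a closed point $s$. The sheaf $\mathcal O_{Z'}/(x)$ embeds in $g_*\mathcal O_{X'_s}$, so $Z'_s$ is reduced. Hence at a generic point $z$ of $Z'_s$, the ring $\mathcal O_{Z',z}$ is a discrete valuation ring with uniformiser $x$. As $x$ is not a zero divisor on $X'$, the morphism $g$ is flat over this ring. So $\vol(A'|_{X'_z})$ is a fibre volume of the generic fibre of $X'\to S$, and lies in $\Gamma$. The $X'_z$ are reduced and geometrically connected, so they are the generic fibres of the contraction of $X'_s$.

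All fibres of $X'$ are therefore $(d,\Phi_c,\Gamma,\sigma)$-stable minimal models. By Theorem \ref{t-bnd}(1), $(X',B'+\eta A')\to S$ is a stable family. By uniqueness it is the base change of the original family, so every point of $S$ is good.
\end{proof}

\subsection{Existence of the moduli spaces}
It remains to collect the above.

\begin{proof}[Proof of Theorem \ref{t-moduli}]
In an affine \'etale atlas of $\mathcal K$, let $S$ be an irreducible component of the closure of the set of good points. By Lemma \ref{l-closed}(1), $S$ has a dense open set of good points. Any closed point outside this set lies on a curve meeting it, so is good by Lemma \ref{l-closed}(2). Applying Lemma \ref{l-closed}(1) to the closure of an arbitrary point of $S$, we see that all points of $S$ are good.

So the good points form a closed subset of $\mathcal K$. Let $\mathcal M$ be the corresponding reduced closed substack. By \ref{ss-eta}, its points over a reduced scheme are exactly the families of $(d,\Phi_c,\Gamma,\sigma)$-stable minimal models. Since the characteristic is zero, the coarse space $M$ of $\mathcal M$ is a closed subscheme of the coarse space of $\mathcal K$, so it is projective. As $\mathcal M$ has an \'etale presentation by reduced schemes, $M$ is also a coarse moduli space for the functor on reduced schemes.

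Finally, a fibre is lc exactly when it is normal, and normality is open in flat proper families. So the lc locus is an open substack of $\mathcal M$, and its coarse space is an open subset of $M$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
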